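# A short proof of the strong parity edge-coloring theorem for complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunde, Milans, West and Wu proved that the least number of colors in a strong parity edge-coloring of $K_n$ is $2^{\lceil\log_2 n\rceil}-1$, and they described all optimal colorings. We give a half-page proof whose only tool is projection along a vector of $\mathbb F_2^d$. A few more lines give the description of the optimal colorings and extend it to colorings with up to twice the optimal number of colors.

## 1. Introduction

A walk is *closed* if its two ends coincide, and *open* otherwise. A *strong parity edge-coloring*, or *spec*, is an edge-coloring in which every open walk uses some color an odd number of times. Let $\hat p(G)$ be the least number of colors in a spec of $G$.

Throughout, $n\ge 1$ and $k=\lceil\log_2 n\rceil$. Give the vertices $v$ of $K_n$ distinct vectors $x_v\in\mathbb F_2^k$, and color each edge $uv$ with $x_u+x_v$. We call a coloring *canonical* if it arises in this way, up to renaming the colors.

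**Theorem 1** (Bunde, Milans, West, Wu [1, 2]). $\hat p(K_n)=2^k-1$.

**Theorem 2.**

(a) ([1, 2]) *The optimal specs of $K_n$ are exactly the canonical colorings. In particular, when $n=2^k$ the optimal spec is unique up to isomorphism.*

(b) *Every spec of $K_n$ with fewer than $2^{k+1}-1$ colors is obtained from a canonical coloring by splitting color classes.*

### Previous proofs

I know of two proofs of Theorem 1.

The original proof [1, 2] has two parts. A doubling argument based on a 4-cycle condition shows that if every color class is a perfect matching, then $n$ is a power of 2 and the coloring is canonical. A chain of lemmas on closed walks then shows that any other optimal spec extends to $K_{n+1}$ without a new color. This extension is repeated until the first part applies.

Bradshaw, Norin and West [3] proved that every spec of a connected graph refines a coloring $uv\mapsto x_u+x_v$, where the $x_v$ are distinct vectors in some binary vector space. This reduces the problem to a sumset inequality. They then invoke Yuzvinsky's theorem [4], which states that $|A+B|\ge |A|\circ|B|$ for nonempty finite subsets of a binary vector space, where $\circ$ is the Hopf–Stiefel function. They obtain the more general result $\hat p(K_{s,t})=s\circ t$, and Theorem 1 follows. On this route the power of 2 comes from the sumset inequality, which needs its own proof, for example by compressions [5] or by the polynomial method [6].

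### What is new

The main contribution is the proof in Section 2, which makes one extremal choice and draws three consequences from it. It needs no vertex extension, no analysis of matchings and no sumset inequality, and it relies on no cited result. The same choice gives Theorem 2, of which part (b) appears to be new.

Several ingredients are borrowed. The canonical coloring and the detour in Step 2 come from [1]. Passing to a quotient of the space spanned by the colors is the method of [3]. Step 1 adapts the projection argument that Green and Ruzsa use to find small Freiman models in binary spaces [7, Proposition 6.1].

The simplification comes from the choice of quotient. In [3] one factors out only the contributions of closed walks, and it remains to estimate how many colors survive. We factor out as much as possible. The colors then cover every nonzero vector of the quotient, so nothing remains to be estimated.

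## 2. Proof of Theorem 1

**Upper bound.** In a canonical coloring, the colors along a walk from $u$ to $v$ add up to $x_u+x_v$. If $u\neq v$, this is nonzero, so some color occurs an odd number of times. Thus a canonical coloring is a spec. It never uses the color $0$, so it has at most $2^k-1$ colors.

**Lower bound.** Fix a spec of $K_n$ with $m$ colors. A *labeling* assigns to each color a vector of $\mathbb F_2^d$, and different colors may receive the same vector. Each edge inherits the label of its color. The *sum* $s(W)$ of a walk $W$ is the sum of the labels of its edges, counted with multiplicity. Call a labeling *good* if no open walk has sum $0$.

By the definition of a spec, labeling the colors by the standard basis of $\mathbb F_2^m$ is good. **Choose a good labeling with $d$ as small as possible.**

**Step 1.** *Every nonzero $z\in\mathbb F_2^d$ is the sum of an open walk.*

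Otherwise, apply to all labels a linear map $\mathbb F_2^d\to\mathbb F_2^{d-1}$ with kernel $\{0,z\}$. No open walk has its sum in this kernel, so the new labeling is good. This contradicts the minimality of $d$.

**Step 2.** *Every closed walk $C$ has sum $0$.*

Otherwise, Step 1 gives an open walk $W$ with $s(W)=s(C)$. Follow $W$, take any walk $P$ to the start of $C$, go around $C$, and return along $P$. The resulting walk has the same ends as $W$, so it is open. Its sum is $s(W)+s(C)+2s(P)=0$, a contradiction.

**Step 3.** *Every nonzero $z\in\mathbb F_2^d$ is the label of a color.*

By Step 1, some open walk has sum $z$. Since the graph is complete, we can close this walk with one edge. By Step 2, that edge has label $z$.

Step 3 gives $m\ge 2^d-1$. The $n-1$ edges at any vertex have nonzero and distinct labels, because paths of length 1 and 2 are open walks. Hence $2^d\ge n$, so $d\ge k$ and

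$$m\ \ge\ 2^d-1\ \ge\ 2^k-1. \tag{1}$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Take a spec with $m<2^{k+1}-1$ colors, and label it as in Section 2. By (1), $d=k$.

Fix a vertex $r$. Put $x_r=0$, and for $v\ne r$ let $x_v$ be the label of $rv$. As just shown, these $n$ vectors of $\mathbb F_2^k$ are distinct. Every edge $uv$ has label $x_u+x_v$: this holds by definition if $r\in\{u,v\}$, and otherwise by Step 2 applied to the triangle $ruv$. So merging the colors that have equal labels gives a canonical coloring, which proves (b).

If the spec is optimal, then $m=2^k-1$. By Step 3 all $2^k-1$ nonzero vectors occur as labels, so no two colors share a label, and the spec is itself canonical. Conversely, every canonical coloring is an optimal spec by Section 2. When $n=2^k$, the map $v\mapsto x_v$ is a bijection onto $\mathbb F_2^k$, so all canonical colorings are isomorphic. This proves (a). ∎

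## 4. Remarks

The proofs above do not depend on this section.

**Stability.** *A spec of $K_n$ with $2^k-1+t$ colors, where $0\le t<2^k$, can be made canonical by recoloring at most $tn/4$ edges.*

By Theorem 2(b), the spec arises by splitting the $2^k-1$ classes of a canonical coloring. Each of these is a matching, so it has at most $n/2$ edges. Within each matching, merge all the pieces into a largest one. This recolors $t$ pieces in total, and each contains at most half of its matching, which proves the claim.

Mubayi asked whether a coloring of $K_{2^k}$ with $(1+o(1))2^k$ colors can be far from canonical [1, Section 7]. For specs the answer is therefore no, since recoloring $o(n^2)$ edges suffices. His question was posed for the weaker notion in which only paths must use some color an odd number of times. We make no claim about that notion.

**Theorem 2(b) is sharp when $n=2^k\ge8$.** Let $H$ be a $k$-dimensional subspace of $\mathbb F_2^{k+1}$. Choose distinct nonzero $a,b\in H$ and a vector $e\notin H$. On the $n$ vertices

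$$(H\setminus\{0,a\})\cup\{e,\,e+b\},$$

color each edge by the sum of its ends. As in Section 2, this is a spec with at most $2^{k+1}-1$ colors.

Suppose it arises by splitting a canonical coloring. Since $n=2^k$, the canonical classes are perfect matchings. The edges of color $a$ cover all vertices except $e$ and $e+b$. So the perfect matching containing them also contains the edge $\{e,e+b\}$, and hence all edges of color $b$. But colors $a$ and $b$ both occur at every vertex of the nonempty set $H\setminus\{0,a,b,a+b\}$, a contradiction.

**Symmetric differences.** In [1], Theorem 1 is used to show that $n$ distinct finite sets have at least $2^k$ symmetric differences, counting the empty set. Equivalently, $|A+A|\ge 2^k$ for every $n$-element subset $A$ of a finite binary vector space. This is the case $A=B$ of Yuzvinsky's inequality, and the argument of Step 1 proves it directly.

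Choose a linear map $\varphi$ into $\mathbb F_2^d$ that is injective on $A$, with $d$ minimal. Then $d\ge k$. Also $\varphi(A+A)=\mathbb F_2^d$, since projecting along a missing vector would preserve injectivity on $A$. Hence $|A+A|\ge 2^d\ge 2^k$.
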